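\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmintro}{Theorem}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\title[Difference Galois groups over curves and surfaces]{On the computation of difference Galois groups of any order over curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that computes the Galois group of a linear difference system of any order over the function field of a surface, for every automorphism without nonconstant invariant function. It also covers endomorphisms of curves, surface maps with distinct dynamical degrees, and certain towers of arbitrary dimension. We first show that, over any finitely generated difference field with algebraically closed constants, one ancillary problem suffices: the Riccati equation. We then solve that problem in the cases listed.
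\end{abstract}

\maketitle

\section{Introduction}

The algebraic relations between the solutions of a linear difference system are governed by its Galois group, and applications to transcendence usually begin by determining this group. Let $C$ be the algebraic closure of a finitely generated field of characteristic zero. A \emph{difference function field} is a finitely generated extension $K$ of $C$, with a $C$-endomorphism $\phi$ that fixes no element outside $C$. We treat the following base fields.
\begin{itemize}
\item (Case 1, curves) $K$ has transcendence degree at most one.
\item (Case 2, birational maps) $K$ has transcendence degree two and $\phi$ is an automorphism.
\item (Case 3, non-invertible maps) $K$ has transcendence degree two and the two dynamical degrees of $\phi$ are different.
\item (Case 4, towers) $\phi$ is an automorphism, and $K$ is given as a subfield of a difference function field built in finitely many steps from a field of Case 2 or from a Picard-Vessiot field over a curve. Each step is a finite extension, or adjoins an element $y$ with $\phi(y)=by$ or $\phi(y)=y+b$.
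\end{itemize}
Case 1 contains the shift (S), $q$-difference (Q), Mahler (M) and elliptic (E) operators. Case 2 contains every plane Cremona transformation without invariant function. Case 4 contains Karr's $\Pi\Sigma$-fields. Over these fields we consider a system
$$[A]:\qquad \phi(Y)=AY,\qquad A\in\GL_n(K).$$

Equations of order two over the four classical fields are treated in \cite{He97,He98,Ro,DR}. Dreyfus and Poulet \cite{DP} treat order three, over a $\mathcal C^1$-field without proper finite difference extension. They reduce the computation to several ancillary problems: rational solutions, Riccati equations, diagonal systems, and a linear system over the algebraic closure of the base. Feng \cite{Fe}, adapting Hrushovski's method \cite{Hr}, gives an algorithm in any order for the shift on $\overline\Q(z)$. He identifies diagonal systems as the obstacle to larger base fields, and expects the method to adapt to Case M (see \cite{AF}). Riccati equations are solved in \cite{Pe,APP,CDDM,Co} for the classical fields and in \cite{ABPS} for $\Pi\Sigma$-fields. For linear maps in several variables, first order equations are studied in \cite{DW}. We know of no earlier algorithm for a general birational map of a surface.

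Our first result removes from the reduction of \cite{DP} the restriction on the order, the two conditions on the field, and all but one of the ancillary problems.

\begin{thmintro}[Theorem \ref{thm:red}]
Over any difference function field, the Picard-Vessiot rings and Galois groups of systems of all orders are computable if and only if the invariant lines of such systems, which correspond to solutions of Riccati equations, are computable.
\end{thmintro}

Our main result is unconditional.

\begin{thmintro}[Theorem \ref{thm:main}]
There is an algorithm which, given $(K,\phi)$ in one of Cases 1--4, an integer $n$ and $A\in\GL_n(K)$, computes the Picard-Vessiot ring and the Galois group of $[A]$.
\end{thmintro}

One would like the same for every difference function field, and we do not prove this. Surface maps whose dynamical degrees are equal and larger than one remain open, as do general maps in dimension at least three. The absence of invariant functions is assumed, not tested, and we make no claim about complexity.

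The paper is organized as follows. Section \ref{sec:alg} sets up the Riccati problem, and Section \ref{sec:gal} proves the first theorem. Section \ref{sec:comm} treats extensions by commutative groups, and hence curves. Section \ref{sec:pv} contains the main difficulty, which already occurs for a surface map acting by homographies on the fibres of a ruling. There may then be no horizontal invariant divisor along which to form an indicial equation. We compare instead a Fuchs-type relation with the base points that a solution must have. Section \ref{sec:surf} deals with surfaces.

\subsection*{Notations and conventions}
We put $A_{[i]}=\phi^{i-1}(A)\cdots\phi(A)A$, extended to $i\le0$ by the rule $A_{[i+1]}=\phi^i(A)A_{[i]}$. We write $\partial f=\phi(f)/f$ and $\cH(K)=K^*/\partial K^*$. The valuation of a vector or a matrix is the least valuation of its entries. Constants implied by $O$ and $\gg$ are computable from the input and do not depend on the unknown solution. Since $C$ is algebraically closed, passing to an iterate of $\phi$ or to a finite extension creates no new constants.

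\section{Difference algebra}\label{sec:alg}

\subsection{Galois groups}
Let $\phi$ act on $K[U,\det U^{-1}]$ by $\phi(U)=AU$. A subvariety of $\GL_{n,K}$ is \emph{stable} if $\phi$ preserves its ideal. A Picard-Vessiot ring is the coordinate ring of a minimal nonempty stable subvariety $Z$. Its constants are $C$, the variety $Z$ is a right torsor under the Galois group $G\subset\GL_n(C)$, and $\phi$ permutes the components of $Z$ transitively \cite[Chapter 1]{PS}. When $Z$ is irreducible, $K(Z)$ is called a Picard-Vessiot field.

If $\phi$ is not onto, this theory is applied over $\bigcup_i\phi^{-i}(K)$. A subspace $W$ preserved by a system, or by an iterate, satisfies $W=A_{[i]}^{-1}\phi^i(W)$ for arbitrarily large $i$, so it is defined over $K$. The same then holds for solutions, for stable subvarieties and for their components. We may therefore compute over $K$ throughout.

\subsection{Invariant lines}
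A subspace of $K^n$ is \emph{invariant} for $[A]$ if it is preserved by $Y\mapsto A^{-1}\phi(Y)$. The line $KY$ is invariant when
$$AY=u\,\phi(Y)$$
for some $u\in K^*$, the \emph{multiplier} of $Y$. The class of $u$ in $\cH(K)$ depends only on the line. Lines of different classes are in direct sum, so at most $n$ classes occur. Multiplying $A$ by a scalar does not change the invariant lines.

The \emph{Riccati equation} of an operator $\sum a_i\phi^i$ is $\sum a_iw_{[i]}=0$. Its nonzero solutions correspond to the invariant lines of the companion system. For each $j$, a linear relation between the $j$th rows of $A_{[0]},\dots,A_{[n]}$ gives a nonzero operator $L_j=\sum a_i\phi^i$ with
\begin{equation}\label{eq:scalar}
\sum_i a_i\,u_{[i]}\,\phi^i(Y_j)=0 .
\end{equation}
Thus $u\,\partial Y_j$ solves the Riccati equation of $L_j$ whenever $Y_j\ne0$.

\begin{defn}
A set of lines is \emph{confined} if we can compute a finite-dimensional $C$-subspace $T\subset K$ such that each of them has a generator in $T^n$. The field $K$ has \emph{property (R)} if the invariant lines of every system over $K$ are confined.
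\end{defn}

By elimination over $C$, property (R) amounts to being able to compute all invariant lines.

\begin{lem}\label{lem:cons}
If $K$ has property (R), then for any system we can compute:
\begin{enumerate}
\item a space $T$ as above such that every invariant subspace is spanned by vectors of $T^n$;
\item a basis of the solutions in $K^n$;
\item the classes of the invariant lines.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply (R) to the exterior powers of $A$. A subspace is spanned by contractions of its Pl\"ucker vector.

(2) A vector $Y$ is a solution exactly when $(1,Y)$ spans an invariant line of $\mathrm{Diag}(1,A)$. By elimination we can thus find a solution outside a given finite-dimensional $C$-space, or see that there is none. We repeat this at most $n$ times.

(3) In the same way we find invariant lines whose sum contains all the others. Every invariant line projects nontrivially to one of them, and so has the same class.
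\end{proof}

Part (2) includes inhomogeneous equations with undetermined constants $c_i$, by adding the equations $\phi(c_i)=c_i$.

\begin{lem}\label{lem:trans}
\begin{enumerate}
\item If $K\subset K'$ and $(K',\phi^t)$ has property (R), so does $(K,\phi)$.
\item If $\phi$ is an automorphism, property (R) passes to finite extensions.
\item Let $\phi$ be an automorphism of $K_0\subset K$, where $K_0$ has property (R). Let $N\subset K^n$ be a finite-dimensional $K_0$-subspace. The lines generated by vectors of $N$ with multiplier in $K_0^*$ are confined.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Confine the invariant lines of $A_{[t]}$ over $K'$ by a space $T'$. Then take coordinates in a $K$-basis of $KT'$.

(2) Restrict scalars and use Lemma \ref{lem:cons}(1).

(3) Put $\psi=A^{-1}\phi$. These vectors lie in the largest $\psi$-stable subspace $N\cap\psi^{-1}N\cap\cdots$ of $N$, which is computed in at most $\dim N$ steps. They span invariant lines of the system over $K_0$ that $\psi$ defines on this subspace.
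\end{proof}

For a smooth model $X$ of $K$, put $D(Y)=-\sum_{\mathfrak p}\ord_{\mathfrak p}(Y)\,\mathfrak p$, the sum being over prime divisors. If $X$ is projective of dimension $d$ over $C$ and $H$ is very ample, put $\deg Y=D(Y)\cdot H^{d-1}$. This depends only on the line $KY$. \emph{Lines of bounded degree are confined.} Indeed, normalize one entry of $Y$ to be $1$, and let $\pi:X\to\PP^d$ be a finite linear projection. Then $\pi^*\pi_*D(Y)\ge D(Y)$ is cut out by a form of degree $\deg Y$, which clears the poles of $Y$.

Suppose now that $X$ is a smooth model over a difference subfield $K_0$, and that $\phi$ acts on $X$ by a semilinear automorphism. The difference $\ord_{\mathfrak p}(AY)-\ord_{\mathfrak p}(Y)$ lies between $\ord_{\mathfrak p}(A)$ and $-\ord_{\mathfrak p}(A^{-1})$. Hence
\begin{equation}\label{eq:div}
\dv(u)=\phi^*D(Y)-D(Y)+E,
\end{equation}
where $E$ belongs to a computable finite set. This is Petkov\v sek's observation \cite{Pe}; for systems, compare \cite{BHMZ}.

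\subsection{From theory to practice}
Besides elimination theory, we use two known algorithms.

(A1) \emph{The lattice of relations between given elements of $C^*$, or between given divisor classes on a smooth projective variety over a finitely generated extension of $C$, is computable.} Restriction to a generic complete intersection curve of high degree reduces the second problem to points of a Jacobian. Over $\overline\Q$, both problems are solved by Masser's bounds \cite{Ma}. In general, try specializations to $\overline\Q$ until the relations found there already hold before specialization. This happens by N\'eron's specialization theorem \cite[\S11.1]{Se}.

(A2) \emph{Generators of the N\'eron--Severi group of an abelian variety over $C$ are computable.} This follows from \cite{PTL}, since Faltings proved the Tate conjecture for divisors on abelian varieties.

\section{Galois groups of difference systems}\label{sec:gal}

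\subsection{Diagonal systems}
Logarithmic derivatives, familiar from the differential case \cite{CS}, reduce diagonal systems to rational solutions.

\begin{prop}\label{prop:diag}
Assume that the solutions in $K^n$ of linear systems are computable. Given $a_1,\dots,a_r\in K^*$, we can compute the lattice of $k\in\Z^r$ such that $\prod a_i^{k_i}\in\partial K^*$.
\end{prop}

\begin{proof}
Compute a basis of the pairs $(c,\omega)\in C^r\times\Omega_{K/C}$ satisfying the linear system
$$\phi(\omega)-\omega=\sum c_i\,da_i/a_i .$$
On a smooth projective model, let $S$ be the finite set of prime divisors along which one of these basis forms has a pole. If $\prod a_i^{k_i}=\partial f$, then $(k,df/f)$ is a solution, so $\dv(f)$ is supported on $S$. By (A1) we compute generators $f_1,\dots,f_s$, modulo $C^*$, of the group of such functions. It remains to find the multiplicative relations between the $a_i$ and the $\partial f_j$. We compare divisors, and then apply (A1) in $C^*$.
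\end{proof}

\subsection{The general case}
We follow the strategy of Hrushovski and Feng, and use their bound.

\begin{thm}[{\cite[Corollary 3.7]{Hr}, \cite[Proposition 2.4]{Fe}}]\label{thm:HF}
There is a computable integer $d(n)$ with the following property. Every algebraic subgroup $G\subset\GL_n(C)$ lies in an algebraic subgroup $\widetilde G$, defined by polynomials of degree at most $d(n)$, all of whose unipotent elements belong to $G$.
\end{thm}

\begin{thm}\label{thm:red}
A difference function field has property (R) if and only if the Picard-Vessiot ring and the Galois group of every system over it are computable.
\end{thm}

\begin{proof}
Assume (R). Enumerate the pairs $(G',Z')$, where $G'\subset\GL_n(C)$ is an algebraic group and $Z'\subset\GL_{n,K}$ is a stable right $G'$-torsor. It suffices to decide whether $Z'$ is minimal. We claim that this is equivalent to the following three decidable conditions.

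(T1) \emph{The zero set of each invariant subspace of $K[U]_{\le d(n)}$ either contains $Z'$ or is disjoint from it.} By Lemma \ref{lem:cons}(1) and the effective Nullstellensatz, this is a first order statement over $C$.

(T2) \emph{The components of $Z'$ are permuted transitively by $\phi$.}

Assume (T2). Let $t$ be the number of components, let $Z_1$ be one of them, and let $K_1$ be the algebraic closure of $K$ in $K[Z_1]$. Then $Z_1$ is a $G'^0$-torsor over $K_1$, stable under $\phi^t$. Find by search a surjection $(\chi_1,\dots,\chi_r):G'^0\to\mathbb G_m^r$ whose kernel is generated by unipotent elements. By Hilbert's Theorem 90 we also find units $f_i\in K[Z_1]$ with $f_i(zg)=\chi_i(g)f_i(z)$. Then $a_i=\phi^t(f_i)/f_i$ lies in $K_1^*$.

(T3) \emph{No product $\prod a_i^{k_i}$ with $k\ne0$ has the form $\phi^t(f)/f$ with $f\in K_1^*$.} A $\phi^t$-system over $K_1$ becomes a $\phi$-system over $K$ on restricting scalars and taking $Y,\dots,\phi^{t-1}(Y)$ as unknowns. So Lemma \ref{lem:cons}(2) and Proposition \ref{prop:diag} decide (T3).

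If $Z'$ is minimal, (T1) and (T2) hold. If (T3) failed, $f^{-1}\prod f_i^{k_i}$ would be a nonconstant element of $K[Z_1]$ fixed by $\phi^t$. The sum of its $t$ iterates would be a new constant of $K[Z']$. So (T3) holds too.

Conversely, assume the three conditions. Let $Z\subset Z'$ be a minimal stable subvariety, with group $G\subset G'$. The variety $Z\widetilde G$ is stable. It is the zero set of its equations of degree at most $d(n)$, which form an invariant subspace. By (T1) we get $Z'\subset Z\widetilde G$, hence $G'\subset\widetilde G$. So $G$ contains the unipotent elements of $G'$.

If $G$ does not contain $G'^0$, some character $\prod\chi_i^{k_i}$ with $k\ne0$ is therefore trivial on $G\cap G'^0$. By (T2), $Z\cap Z_1$ is nonempty. It is a $(G\cap G'^0)$-torsor over $K_1$, stable under $\phi^t$. On it, $\prod f_i^{k_i}$ equals some $f\in K_1^*$, and $\phi^t(f)/f=\prod a_i^{k_i}$. This contradicts (T3). Thus $Z$ is a union of components of $Z'$, and $Z=Z'$ by (T2).

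For the other implication, let $KY$ be an invariant line, and let $U$ be the fundamental matrix in the Picard-Vessiot ring. The entries of $U^{-1}Y$ satisfy one and the same first order equation. Hence $Uc=wY$ for some $c\in C^n$ and some unit $w$. Taking coordinates in a $K$-basis of the span of the entries of $U$ confines $KY$.
\end{proof}

\section{Extensions by commutative groups}\label{sec:comm}

In the next two propositions, $\phi$ is an automorphism of the difference function fields $K_0\subset K$, and $K_0$ has property (R).

\subsection{Products and sums}
The following result is due to Abramov, Bronstein, Petkov\v sek and Schneider \cite{ABPS}, under different hypotheses on $K_0$. We give a short proof that needs only (R).

\begin{prop}\label{prop:pisigma}
Let $K=K_0(y)$, with $y$ transcendental and $\phi(y)=by$ or $\phi(y)=y+b$, where $b\in K_0$. Then $K$ has property (R).
\end{prop}

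\begin{proof}
Generate an invariant line by a vector $Y$ of coprime polynomials in $y$, of degree $m$. By \eqref{eq:div} on the affine line, its multiplier is $u_0a$, with $u_0$ in a finite list and $a\in K_0^*$. Replacing $A$ by $u_0^{-1}A$, we assume that $u_0=1$. By Lemma \ref{lem:trans}(3), it suffices to bound $m$.

\emph{Products.} Choose $i,j$ with $Y_i(0)\ne0$ and $\deg_yY_j=m$. Take the lowest terms in $y$ of \eqref{eq:scalar} for $Y_i$, and the highest terms for $Y_j$. We find that the classes of $a$ and of $ab^m$ contain solutions of the Riccati equations of known nonzero operators over $K_0$. By Lemma \ref{lem:cons}(3), the class of $b^m$ lies in a computable finite set. As $K$ has no new constants, $b$ has infinite order in $\cH(K_0)$. Proposition \ref{prop:diag} gives the possible values of $m$.

\emph{Sums.} The highest terms again place the class of $a$ in a computable finite set. After rescaling $Y$, we may thus assume that $a$ is known. Then $Y_j$ is a solution of degree $m$ of a known operator
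$$L=\sum_{k\ge0}y^{-k}L^{(k)},\qquad L^{(k)}\in K_0[\phi],\quad L^{(0)}\ne0 .$$
For a series $f=\sum_{l\ge0}f_ly^{\mu-l}$, the equation $Lf=0$ reads
\begin{equation}\label{eq:rec}
L^{(0)}f_l=\sum_{i<l}M_{il}(\mu)f_i\qquad(l\ge0),
\end{equation}
where the $M_{il}$ are operators over $K_0$ depending polynomially on $\mu$. By Lemma \ref{lem:cons}(2) we compute successively finite-dimensional $C$-spaces $T_l\subset K_0$ which contain $f_l$, whatever the value of $\mu\in C$. So we can compute the set $S_N$ of those $\mu$ for which the first $N$ equations have a solution with $f_0\neq0$. This set is finite or cofinite, and it contains $m$.

It remains to see that some $S_N$ is finite. Otherwise, let $\mu$ be an indeterminate. For each $N$, the first $N$ equations have a solution with $f_l\in T_l\otimes C(\mu)$ and $f_0\ne0$. These spaces are finite-dimensional, so all of \eqref{eq:rec} has such a solution. Substituting $\mu+k$ for $\mu$, with $k\in\Z$, gives infinitely many solutions of $L$ in $y^\mu K_0(\mu)((1/y))$. They have distinct degrees, so they are linearly independent over $C(\mu)$.

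This is impossible, because the constants of $K_0(\mu)((1/y))$ are $C(\mu)$. Indeed, a constant $g_ky^k+g_{k-1}y^{k-1}+\cdots$ with $kg_k\ne0$ would satisfy $\phi(g_k)=g_k$ and $kg_kb=g_{k-1}-\phi(g_{k-1})$. After specializing $\mu$, this would produce a new constant in $K$.
\end{proof}

\subsection{Abelian varieties}

\begin{prop}\label{prop:ab}
Let $\cA,\cA_0$ be abelian varieties over $C$, where $\cA_0$ may be a point. Let $K_0=C(\cA_0)$ and $K=K_0(\cA)$. Assume that the generic point $y\in\cA(K)$ satisfies $\phi(y)=y+b$, with $b\in\cA(K_0)$. Then $K$ has property (R).
\end{prop}

\begin{proof}
We use divisors on $\cA_{K_0}$. First, \emph{the $\phi$-invariant divisor classes are the elements of $\cA^\vee(C)$}. Write a class as $M+s$, with $M\in\Pic(\cA)$ and $s\in\cA^\vee(K_0)$. Let $\pi_M:\cA\to\cA^\vee$ be the homomorphism attached to $M$. Invariance means that $\pi_M(b)+\phi(s)=s$. Then the point $\pi_M(y)+s$ is fixed by $\phi$, hence constant. So $\pi_M=0$ and $s$ is constant. The converse is clear. In particular, an invariant divisor is zero, since its positive and negative parts are effective and algebraically trivial.

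Fix one of the divisors $E$ in \eqref{eq:div}. The group $\Pic(\cA_{K_0})/\cA^\vee(C)$ is a quotient of the N\'eron--Severi group of $\cA_0\times\cA$. By (A1) and (A2), we can decide whether some divisor $D_0$ satisfies $\phi^*D_0-D_0+E\sim0$, and find one. Let $\Theta$ be an ample divisor on $\cA$ and let $t_c$ be the translation by $c$. After rescaling $Y$, we have
$$D(Y)=D_c:=D_0+t_c^*\Theta-\Theta\qquad\text{for some }c\in\cA(C).$$
The multiplier then lies in $u_cK_0^*$, where $\dv(u_c)=\phi^*D_c-D_c+E$. So $Y$ lies in the largest $K_0$-subspace $W_c$ of $H^0(D_c)^n$ that is stable under $u_cA^{-1}\phi$. This space is obtained by a bounded amount of linear algebra, depending constructibly on $c$. Hence the set $S=\{c:W_c\ne0\}$ is constructible and computable. By Lemma \ref{lem:trans}(3), it suffices to prove that $S$ is finite.

Let $Y^{(1)},\dots,Y^{(r)}$ be a $K_0$-basis of $W_c\ne0$. The $K$-linear relations between these vectors form an invariant subspace for a system with coefficients in $K_0$. By \eqref{eq:div}, with $E=0$, the divisor class of its Pl\"ucker vector is invariant. It is thus algebraically trivial, so this subspace is defined over $K_0$, and is zero.

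Consequently $Y^{(1)}\wedge\dots\wedge Y^{(r)}$ spans an invariant line of $\bigwedge^rA$, with multiplier in $u_c^rK_0^*$. There are finitely many classes of such lines. If $(u_c/u_{c'})^r\in K_0^*\,\partial g$, then $r(D_c-D_{c'})-\dv(g)$ is invariant, hence zero. So $r(c-c')$ lies in the finite kernel of $\pi_\Theta$. Thus $S$ is finite.
\end{proof}

\subsection{Curves}

\begin{cor}\label{cor:curves}
The fields of Case 1 have property (R).
\end{cor}

\begin{proof}
The case $K=C$ is trivial. If $\phi$ has degree $e\ge2$ on a curve, then $e\deg Y=\deg(AY)\le\deg A+\deg Y$, which bounds $\deg Y$. Otherwise $\phi$ is an automorphism of infinite order. An iterate is then $z\mapsto z+1$ or $z\mapsto qz$ on $\PP^1$, or a translation of an elliptic curve. Apply Proposition \ref{prop:pisigma} or \ref{prop:ab} with $K_0=C$.
\end{proof}

\section{Picard-Vessiot fields over a curve}\label{sec:pv}

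\begin{thm}\label{thm:pv}
Let $K_0=C(\Gamma)$ be the function field of a curve, with $\phi$ an automorphism. Every Picard-Vessiot field $\mathbf L$ over $K_0$ has property (R).
\end{thm}

The proof takes up the next three subsections. By Lemma \ref{lem:trans}(1), we may replace $\phi$ by an iterate at any time.

\subsection{Reduction to a flag variety}
Replace $K_0$ by its algebraic closure in $\mathbf L$. We may assume that $\Gamma$ is as in Case S, Q or E. The Galois group of $\mathbf L/K_0$ is now connected, and its torsor is trivial \cite[Proposition 1.20]{PS}. All this is computable by Theorem \ref{thm:red} and Corollary \ref{cor:curves}.

Let $K$ be the fixed field of a Borel subgroup. This subgroup has a composition series with quotients $\mathbb G_m$ and $\mathbb G_a$, so $\mathbf L$ is obtained from $K$ by steps as in Proposition \ref{prop:pisigma}. It suffices to treat $K$.

Let $G=G_1\times\dots\times G_s$ be the adjoint semisimple quotient of the Galois group, with the $G_i$ simple. Let $X=X_1\times\dots\times X_s$ be its flag variety. Then $K=K_0(X)$, and there is $B\in G(K_0)$ such that $\phi$ acts on $K_0[G]$ by
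$$\phi(F)(x,g)=F(\phi(x),B(x)g).$$
For a dominant weight $\lambda$ in the root lattice, let $V_\lambda\subset C[G]$ be the space of sections of the corresponding line bundle on $X$. It is irreducible under the action $(g\cdot F)(g')=F(g^{-1}g')$. As $K_0[G]$ is a Picard-Vessiot ring, \emph{$K_0\otimes V_\lambda$ has no proper nonzero $\phi$-stable subspace}.

An invariant line is generated by a vector of coprime sections of a line bundle on $X_{K_0}$. Replacing $A$ and the line by a fixed tensor power, we may assume that this vector is some $Y\in(K_0\otimes V_\lambda)^n$. As in \eqref{eq:div}, the divisor of its multiplier lies in a finite set. After multiplying $A$ by one of finitely many scalars, we therefore have
\begin{equation}\label{eq:a}
AY=a\,\phi(Y),\qquad a\in K_0^* .
\end{equation}
Let $m_i$ be the norm of the $i$th component of $\lambda$, and put $m=1+\max m_i$. \emph{It suffices to bound one of the $m_i$.} Indeed, we can then apply Lemma \ref{lem:trans}(3) over $K_0(\prod_{j\ne i}X_j)$, which has property (R) by induction on $s$.

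For $x\in\Gamma$, let $v_x$ be the order of vanishing along the fibre over $x$, and put
$$h=-\sum_{x\in\Gamma}v_x(Y)\ge0 .$$
We use two standard facts. A fixed $g\in G(K_0)$ changes $v_x$ on $K_0\otimes V_\lambda$ by $O(m)$, and does not change it if $g$ is regular at $x$. Next, let $w_-$ and $w_+$ be the extreme weights on $V_\lambda$ of a fixed cocharacter $\varpi$. If $\varpi$ has nontrivial projection to $G_i$, then
\begin{equation}\label{eq:width}
w_+-w_-\gg m_i .
\end{equation}

\subsection{The fixed points}
Let $x_0$ be a fixed point of $\phi$ on $\Gamma$. Thus $x_0=\infty$ in Case S, $x_0\in\{0,\infty\}$ in Case Q, and there is none in Case E. Let $\widehat K$ be the field of Puiseux series at $x_0$.

We recall the formal classification, see \cite{Pr} and \cite[Chapters 6 and 12]{PS}. Every system over $\widehat K$ can be made triangular. Let $\cE\subset\cH(\widehat K)$ be generated by the classes of the diagonal entries. There is a fundamental matrix with entries in
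$$\Omega=\bigoplus_{\epsilon\in\cE}\widehat K[\ell]\,\mathbf e_\epsilon .$$
Here $\mathbf e_\epsilon\mathbf e_{\epsilon'}=\mathbf e_{\epsilon+\epsilon'}$, the element $\partial\mathbf e_\epsilon\in\widehat K^*$ represents $\epsilon$, and $\phi(\ell)=\ell+1/z$ in Case S, $\phi(\ell)=\ell+1$ in Case Q. The Newton polygon method computes the classes, and any number of terms of the matrix, from finitely many terms of the system.

Apply this to $B$ in the adjoint representation. After passing to an iterate, $\cE$ is torsion free, so $\Omega$ is a domain with constants $C$. Multiplying by a constant matrix, we get a fundamental matrix $\widehat U\in G(\Omega)$. Let $g_0$ be the generic point of $G$, whose coordinates we adjoin as constants. Then $\iota F=F(\widehat Ug_0)$ is a difference embedding of $K_0[G]$. For $F\in K_0\otimes V_\lambda$ it has the form
$$\iota F=\langle F,\widehat Ug_0v\rangle,$$
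where $v$ is a highest weight vector of $V_\lambda^*$. The coordinates of $g_0v$ are linearly independent over $C$.

\begin{lem}\label{lem:wild}
If $\cE\ne0$ at some fixed point, then $m_i=O(1)$ for some $i$.
\end{lem}

\begin{proof}
Rescaling the $\mathbf e_\epsilon$ and translating $\ell$ are automorphisms of $\Omega$ commuting with $\phi$. They act on $\widehat U$ by right multiplication by elements of $G$. Consequently the decomposition of $\iota F$ according to $\epsilon$, and the degrees in $\ell$ of its components, can be computed in $K_0[G]$.

Choose a nonzero homomorphism $\theta:\cE\to\Z$. It grades $\Omega$, and corresponds to a nontrivial cocharacter $\varpi$ of $G$. Take $F=Y_j\ne0$. The map $v'\mapsto\langle F,\widehat Uv'\rangle$ is injective, by irreducibility of $V_\lambda$. It sends the $\varpi$-weight spaces of $V_\lambda^*$ to the corresponding graded pieces. Since $g_0v$ has a nonzero component in every weight space, the largest and the smallest degree occurring in $\iota F$ differ by $w_+-w_-$.

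Give $\cE$ a total group order compatible with $\theta$. Let $f\mathbf e_\epsilon\ell^k$ be the top term of $\iota F$, comparing first $\epsilon$ and then $k$. Clear denominators in \eqref{eq:scalar}, apply $\iota$, and take top terms. We find that $a\,\partial(f\mathbf e_\epsilon)$ solves the Riccati equation of a known nonzero operator with Puiseux coefficients. Hence the class of $a$ plus $\epsilon$ lies in a computable finite set. With the opposite order, the same holds for the smallest $\epsilon'$ occurring in $\iota F$. So $w_+-w_-=\theta(\epsilon-\epsilon')=O(1)$, and \eqref{eq:width} concludes.
\end{proof}

From now on we assume that $\cE=0$ at every fixed point. The matrices $\widehat U^{\pm1}$ change valuations on $V_\lambda$ by $O(m)$. By the independence of the coordinates of $g_0v$, the Puiseux valuation of $\iota F$ therefore satisfies
\begin{equation}\label{eq:val}
v_{x_0}(\iota F)=v_{x_0}(F)+O(m)\qquad(F\in K_0\otimes V_\lambda).
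\end{equation}
The next lemma plays the role of Fuchs' relation.

\begin{lem}\label{lem:fuchs}
We have $h=O(m)$.
\end{lem}

\begin{proof}
By \eqref{eq:a},
$$v_x(a)=v_x(Y)-v_{\phi(x)}(Y)+k_x,$$
where $k_x=O(m)$, and $k_x=0$ outside a known finite set.

In Case E, let $\tau$ be the translation. Abel's theorem gives $h\tau=\sum k_xx$. By (A1), we can compute a homomorphism to $\Q$, defined on the group generated by these finitely many points, which sends $\tau$ to $1$. It gives $h=O(m)$.

In Cases S and Q, rescale $Y$ so that $v_x(Y)=0$ for all $x\ne\infty$. Then $v_\infty(Y)=-h$ and $a=\gamma\prod_{x\ne\infty}(z-x)^{k_x}$ with $\gamma\in C^*$. At a fixed point $x_0$, order the monomials $z^\rho\ell^k$ first by the size of $z^\rho$ at $x_0$, then by $k$. The symbol $o$ below refers to this order. Choose $j$ with $v_{x_0}(Y_j)=v_{x_0}(Y)$, and let $z^\rho\ell^k$ be the leading monomial of $\iota Y_j$. By \eqref{eq:val},
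$$\rho=O(m)\ \text{ at }0,\qquad \rho=h+O(m)\ \text{ at }\infty .$$
The element $w=a\,\partial(\iota Y_j)$ solves the Riccati equation of $\iota L_j=\sum a_i\phi^i$. The dominant terms of this equation must cancel. This leaves finitely many computable possibilities, first for the leading monomial of $w$, then for its coefficient.

In Case Q, this coefficient is $q^\rho$ times the leading coefficient of $a$ at $x_0$. Comparing $0$ and $\infty$, we see that
$$q^{h+O(m)}\prod_{x\ne0,\infty}(-x)^{-k_x}$$
lies in a computable finite set. A homomorphism to $\Q$ sending $q$ to $1$ gives $h=O(m)$.

In Case S we have
$$w=\gamma z^p\bigl(1+\kappa/z+o(1/z)\bigr),\qquad \kappa=\rho-\sum k_xx,$$
with $(\gamma,p)$ in a finite list. Put $\Delta=z(\phi-1)$ and write $\sum a_i(\gamma z^p)_{[i]}\phi^i=\sum b_i\Delta^i$. This operator annihilates a symbol $f$ with $\partial f=w/(\gamma z^p)$. Since $\Delta g=o(1)$ whenever $g=o(1)$, induction gives $\Delta^if=(\kappa^i+o(1))f$. So $\kappa$ is a root of the nonzero polynomial formed with the leading coefficients of the dominant $b_i$. A $\Q$-linear form which is the identity on $\Q$ now gives $h=O(m)$.
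\end{proof}

\subsection{The singular orbits}
Let $x\in\Gamma$ be a point that is not fixed, and put $x_j=\phi^j(x)$. Consider the valuations
$$\xi_j(F)=v_x(B_{[j]}\cdot F),\qquad\text{so that}\qquad \xi_j(\phi^jF)=v_{x_j}(F).$$
Using (A1), compute $J$ such that $B$ is regular at $x_j$ for $|j|\ge J$. Then $\xi_j$ equals a fixed valuation $\xi_+$ for $j\ge J$, and a fixed valuation $\xi_-$ for $j\le-J$. Let $t$ be a local parameter at $x$. The Cartan decomposition gives
$$B_{[J]}B_{[-J]}^{-1}=k_+\,\varpi(t)^{-1}k_-,$$
where $k_\pm$ are regular at $x$ and $\varpi$ is a cocharacter. It is trivial for all but finitely many orbits.

\begin{lem}\label{lem:orbit}
For each $i$, there is an orbit whose cocharacter has nontrivial projection to $G_i$.
\end{lem}

\begin{proof}
Suppose not, and let $V=V_\mu$ be the adjoint representation of $G_i$. On every infinite orbit, $\xi_+=\xi_-$ on $K_0\otimes V$. Define a lattice in $K_0\otimes V$ at $x_j$ by $\xi_+(\phi^jF)\ge0$, and at a fixed point $x_0$ by $v_{x_0}(\iota F)\ge0$. Almost all these lattices are the standard ones, and they are permuted by $\phi$. They define a $\phi$-equivariant vector bundle $\mathcal V$ on $\Gamma$.

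If $\Gamma=\PP^1$, then $\phi$ acts on $H^0(\mathcal V(N\infty))$, which is nonzero for large $N$. If $\Gamma$ is elliptic, the isomorphism classes of the indecomposable summands of $\mathcal V$ are periodic under a translation of infinite order. These summands thus have degree zero. By \cite{At}, $\mathcal V$ contains a line bundle $\mathcal P$ of degree zero. As $\phi^*\mathcal P\simeq\mathcal P$, the map $\phi$ acts on $\mathrm{Hom}(\mathcal P,\mathcal V)$. In both cases an eigenvector gives a $\phi$-stable line in $K_0\otimes V$, a contradiction.
\end{proof}

We also need a zero estimate. Fix a projective embedding of $\Gamma\times X$.

\begin{lem}\label{lem:zero}
Let $(P_j)$ be a sequence of consecutive points of a $\phi$-orbit in $\Gamma\times X$. Assume that they lie over distinct points $x_j$ at which $B$ is regular. If they all lie in a hypersurface $\mathcal D$, their number is bounded by a computable function of $\deg\mathcal D$.
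\end{lem}

\begin{proof}
At most $\deg\mathcal D$ of the points lie in fibres contained in $\mathcal D$. The rest of $\mathcal D$ is the support of the horizontal divisor of some $F\in K_0\otimes V_\mu$, with $\mu$ and $-\sum_xv_x(F)$ bounded. Put $N=\dim V_\mu$. By irreducibility, $F,\phi F,\dots,\phi^{N-1}F$ is a basis of $K_0\otimes V_\mu$. Let $\delta\in K_0^*$ be its determinant. The integers $v_x(\delta)-\sum_{i<N}v_x(\phi^iF)$ are nonnegative, and their sum over $x\in\Gamma$ is bounded.

Suppose that $P_j,\dots,P_{j+N-1}$ lie in the horizontal divisor. Then the $N$ sections, normalized to have valuation zero at $x_j$, all vanish at $P_j$. They are therefore dependent on that fibre, and the integer attached to $x_j$ is positive. This happens for boundedly many $j$.
\end{proof}

Finally we use the theorem of Skoda and Waldschmidt \cite{Sk,Wa}. It states that if a hypersurface of degree $D$ in $\PP^d$ has multiplicity at least $M$ at each point of a finite set, then this set lies in a hypersurface of degree at most $dD/M$.

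\begin{proof}[End of the proof of Theorem \ref{thm:pv}]
We show that $m=O(1)$. Let $m_i$ be the largest component, and take the orbit given by Lemma \ref{lem:orbit} for $G_i$. For $m$ large, \eqref{eq:width} gives $w_+-w_-\gg m$. Put
$$\sigma_j=\xi_-(\phi^jY)-\xi_+(\phi^jY).$$

\emph{Step 1: $\sigma_{j+1}-\sigma_j=O(1)$.} We have $\phi^{j+1}Y=\phi^j(a)^{-1}\phi^j(A)\,\phi^jY$, and $\xi_+=\xi_-$ on $K_0$. So it suffices to bound $\xi_\pm(\phi^jg)$, where $g$ is a nonzero entry of $A^{\pm1}$. Now $\xi_j(\phi^jg)=v_{x_j}(g)$ is bounded. Moreover $g$ is a quotient of two elements of a fixed $\phi$-stable space $K_0\otimes V_\mu$. On this space the finitely many valuations $\xi_j$ differ by $O(1)$. The claim follows.

\emph{Step 2: base points.} Decompose $k_-B_{[-J]}\cdot\phi^jY=\sum_kF_k$, where $F_k$ has $\varpi$-weight $k$. Then
$$\xi_-(\phi^jY)=\min_kv_x(F_k),\qquad \xi_+(\phi^jY)=\min_k\bigl(v_x(F_k)-k\bigr).$$
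In particular $w_-\le\sigma_j\le w_+$. Let $r$ be the largest value of $|\langle\alpha,\varpi\rangle|$ on the roots $\alpha$. Let $p_+\in X$ be a fixed point of the maximal torus at which a section of weight $w_+$ is nonzero. In root coordinates at $p_+$, a section of weight $k$ vanishes to order at least $(w_+-k)/r$.

The entries of $Y$ define a linear system without fixed component on $\Gamma\times X$, of degree $O(h+m)$. Let $j\le-J$. Since $B_{[-J]}B_{[j]}^{-1}$ is regular at $x$, the vector $\sum F_k$ is the pullback of $Y$ under an isomorphism between neighbourhoods of the fibres over $x$ and $x_j$. Let $P_j$ be the image of $(x,p_+)$. These points form a backward orbit of $\phi$. Normalize $\xi_-(\phi^jY)=0$. Then $v_x(F_k)\ge\max(0,k-\sigma_j)$, so the multiplicity $M_j$ of the linear system at $P_j$ satisfies
$$M_j\ge\min_k\Bigl(\max(0,k-\sigma_j)+\frac{w_+-k}{r}\Bigr)\ge\frac{w_+-\sigma_j}{r}\qquad(j\le-J).$$
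Exchanging the roles of $\xi_\pm$ and of $w_\pm$, we obtain a forward orbit $(P_j)_{j\ge J}$ with
$$M_j\ge\frac{\sigma_j-w_-}{r}\qquad(j\ge J).$$

\emph{Step 3: conclusion.} By Lemma \ref{lem:zero}, neither half-orbit lies in a member of the linear system. So $M_j=0$ for some $j\le-J$ and for some $j\ge J$. Hence $\sigma_j$ takes both values $w_+$ and $w_-$. By Step 1, if $m$ is large, there is an interval $I$ of integers, disjoint from $[-J,J]$ and of length $\gg m$, on which $\sigma_j$ stays in the middle third of $[w_-,w_+]$. Thus $M_j\gg m$ for $j\in I$.

By Lemma \ref{lem:fuchs}, a member of the linear system has degree $O(m)$. Push it forward by a fixed finite map $\pi:\Gamma\times X\to\PP^d$, where $d=\dim(\Gamma\times X)$. This gives a hypersurface of degree $O(m)$ with multiplicity $\gg m$ at each $\pi(P_j)$, $j\in I$. By the Skoda--Waldschmidt theorem, these points lie in a hypersurface of degree $O(1)$. Applied to its preimage, Lemma \ref{lem:zero} gives $|I|=O(1)$. Hence $m=O(1)$.
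\end{proof}

\subsection{Ruled surfaces}

\begin{cor}\label{cor:ruled}
Let $K_0$ be as in Theorem \ref{thm:pv}. Let $K=K_0(y)$ be a difference function field in which $\phi(y)=B\cdot y$ is a homography, with $B\in\GL_2(K_0)$. Then $K$ has property (R).
\end{cor}

\begin{proof}
After passing to an iterate, $[B]$ has a Picard-Vessiot field $\mathbf L$, with fundamental matrix $U$ and group $G$. The element $U^{-1}\cdot y$ of $\mathbf L(y)$ is fixed by $\phi$. If a nonconstant $f\in C(\PP^1)$ were $G$-invariant, then $f(U^{-1}\cdot y)$ would be a new constant of $\mathbf L(y)^G=K$. So some $c\in\PP^1(C)$ has an infinite $G$-orbit. Then $U\cdot c$ is transcendental over $K_0$, and $y\mapsto U\cdot c$ embeds $K$ in $\mathbf L$. Apply Theorem \ref{thm:pv} and Lemma \ref{lem:trans}(1).
\end{proof}

\section{Galois groups over surfaces}\label{sec:surf}

Let $K$ have transcendence degree two, and let $H$ be a very ample class on a smooth projective model. Pullbacks and intersection numbers are taken on a model that resolves all the maps involved. Put $H_k=(\phi^k)^*H$ and $\delta_k=H_k\cdot H$. The dynamical degrees of $\phi$ are $\lambda_1=\lim\delta_k^{1/k}$ and $e=[K:\phi(K)]$.

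\subsection{Distinct dynamical degrees}
The comparison of $\delta_{2k}$ with $\delta_k$ below is modelled on an argument of Xie \cite{Xi}.

\begin{prop}\label{prop:hyp}
If $\lambda_1\ne e$, then $K$ has property (R).
\end{prop}

\begin{proof}
An invariant line defines a rational map to $\PP^{n-1}$. Let $P$ be the pullback of the hyperplane class. It is nef, and we must bound $d=P\cdot H=\deg Y$. The vectors $\phi^k(Y)$ and $A_{[k]}Y$ are proportional. So, for fixed $k$, the degrees of $Y$ and $\phi^k(Y)$ with respect to $H_k$ differ by at most those of $A_{[k]}^{\pm1}$. Since $(\phi^k)^*P\cdot H_k=e^kd$, we get
$$P\cdot H_k=e^kd+O(1).$$
For a nef class $M$, the Hodge index theorem gives
\begin{equation}\label{eq:hodge}
(M^2)\,(P\cdot H_k)\le2\,(M\cdot P)\,(M\cdot H_k).
\end{equation}

If $\lambda_1<e$, there is $k$ with $e^k(H^2)>2\delta_k$. Taking $M=H$ in \eqref{eq:hodge} gives $(e^k(H^2)-2\delta_k)\,d\le O(1)$.

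If $\lambda_1>e$, there is $k$ with $\delta_{2k}>4e^k\delta_k$. Take $M=H_{2k}+e^{2k}H$. Then
$$M^2\ge2e^{2k}\delta_{2k},\qquad M\cdot P=2e^{2k}d+O(1),\qquad M\cdot H_k\le2e^{2k}\delta_k .$$
So \eqref{eq:hodge} gives $(\delta_{2k}-4e^k\delta_k)\,d\le O(1)$. In either case a suitable $k$ is found by search.
\end{proof}

\subsection{Birational maps of entropy zero}

\begin{prop}\label{prop:zero}
If $\lambda_1=e=1$, then $K$ has property (R).
\end{prop}

\begin{proof}
By the classification of Gizatullin and Diller--Favre \cite{Gi}, \cite[Theorem 0.2]{DF}, one of the following holds on a suitable model $X$.

$\bullet$ \emph{The map $\phi$ preserves a fibration in rational curves.} By Tsen's theorem, Corollary \ref{cor:ruled} applies.

$\bullet$ \emph{An iterate of $\phi$ lies in $\mathrm{Aut}^0(X)$.} A further iterate generates a dense subgroup of a connected commutative algebraic group $\mathcal G$. There is no invariant function, so $\mathcal G$ has a dense orbit by Rosenlicht's theorem. Thus $X$ is birational to $\mathcal G$, and the iterate is a translation. If $\mathcal G$ is an abelian surface, apply Proposition \ref{prop:ab}. Otherwise, the quotient by a subgroup $\mathbb G_a$ or $\mathbb G_m$ is an invariant fibration in rational curves.

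$\bullet$ \emph{The map $\phi$ preserves a fibration in curves of genus one.} Let $K_0$ be the function field of the base, and let $\mathcal J$ be the Jacobian of the generic fibre. Choose a divisor of degree $N>0$ on this fibre. The map $p\mapsto Np$ to $\Pic^N\simeq\mathcal J$ makes $K$ a finite extension of the difference field $K_0(\mathcal J)$.

The $j$-invariant of $\mathcal J$ is fixed by $\phi$, so it lies in $C$. Over the field $K_0'$ generated by its $3$-torsion points, $\mathcal J$ thus becomes a constant elliptic curve $\cA$. Moreover $\phi$ extends to $K_0'$. An iterate of $\phi$ then acts on $K_0'(\cA)$ by $y\mapsto y+b$, with $b\in\cA(K_0')$.

The field $K_0'$ has an automorphism of infinite order, so its genus is at most one. In genus one, apply Proposition \ref{prop:ab}. In genus zero, $b$ is constant, and Proposition \ref{prop:pisigma} applies over $C(\cA)$. Lemma \ref{lem:trans} transfers (R) back to $K$.

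Each of these presentations consists of finitely many data that can be checked, so one of them is found by search.
\end{proof}

\subsection{Summary}

\begin{thm}\label{thm:main}
There is an algorithm which, given $(K,\phi)$ in one of Cases 1--4 and a matrix $A\in\GL_n(K)$ of any size, computes the Picard-Vessiot ring and the Galois group of $[A]$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:red}, we need property (R). Case 1 is Corollary \ref{cor:curves}, and Case 3 is Proposition \ref{prop:hyp}. In Case 2 we have $e=1$, and we run the searches of Propositions \ref{prop:hyp} and \ref{prop:zero} in parallel. One of them succeeds, and the resulting bound is valid whichever it is. Case 4 follows from Case 2, Theorem \ref{thm:pv}, Proposition \ref{prop:pisigma} and Lemma \ref{lem:trans}.
\end{proof}

\begin{rem}
In Cases Q, M and E, the base field of \cite{DP} is an infinite union $\mathbf k=\bigcup_\ell K_\ell$. Here $K_\ell=C(z^{1/\ell})$, or $K_\ell$ is the field of elliptic functions for the lattice $\ell\Lambda$. To obtain the group over $\mathbf k$, first compute $Z$ and $G$ over $K_1$, and put $\ell=[G:G^0]$. A minimal stable subvariety over $\mathbf k$ is a union of components of $Z_{\mathbf k}$. These components are defined over $K_\ell$, which is the largest subextension of exponent $\ell$ of the abelian extension $\mathbf k/K_1$. So the group over $\mathbf k$ is the group over $K_\ell$. Its torsor has a $\mathbf k$-point $T$ \cite[Proposition 1.20]{PS}, found by search, and $\phi(T)^{-1}AT$ is a reduced form in the sense of \cite{DP}.
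\end{rem}

\begin{thebibliography}{CDDM}

\bibitem[ABPS]{ABPS} S. A. Abramov, M. Bronstein, M. Petkov\v sek, C. Schneider, On rational and hypergeometric solutions of linear ordinary difference equations in $\Pi\Sigma^*$-field extensions, \emph{J. Symbolic Comput.} 107 (2021), 23--66.

\bibitem[AF]{AF} B. Adamczewski, C. Faverjon, A Liouville-type inequality for values of Mahler M-functions, arXiv:2604.08208.

\bibitem[APP]{APP} S. A. Abramov, P. Paule, M. Petkov\v sek, $q$-hypergeometric solutions of $q$-difference equations, \emph{Discrete Math.} 180 (1998), 3--22.

\bibitem[At]{At} M. F. Atiyah, Vector bundles over an elliptic curve, \emph{Proc. London Math. Soc.} 7 (1957), 414--452.

\bibitem[BHMZ]{BHMZ} M. Barkatou, M. van Hoeij, J. Middeke, Y. Zhou, Hypergeometric solutions of linear difference systems, arXiv:2401.08470.

\bibitem[CDDM]{CDDM} F. Chyzak, T. Dreyfus, P. Dumas, M. Mezzarobba, First-order factors of linear Mahler operators, arXiv:2403.11545.

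\bibitem[Co]{Co} T. Combot, Hyperexponential solutions of elliptic difference equations, arXiv:2205.00041.

\bibitem[CS]{CS} E. Compoint, M. F. Singer, Computing Galois groups of completely reducible differential equations, \emph{J. Symbolic Comput.} 28 (1999), 473--494.

\bibitem[DF]{DF} J. Diller, C. Favre, Dynamics of bimeromorphic maps of surfaces, \emph{Amer. J. Math.} 123 (2001), 1135--1169.

\bibitem[DP]{DP} T. Dreyfus, M. Poulet, On the computation of the difference Galois groups of order three equations, arXiv:2208.13448.

\bibitem[DR]{DR} T. Dreyfus, J. Roques, Galois groups of difference equations of order two on elliptic curves, \emph{SIGMA} 11 (2015), 003.

\bibitem[DW]{DW} L. Du, Y. Wei, Solutions to the first order difference equations in the multivariate difference field, arXiv:2401.13933.

\bibitem[Fe]{Fe} R. Feng, On the computation of the Galois group of linear difference equations, \emph{Math. Comp.} 87 (2018), 941--965. Numbering as in arXiv:1503.02239.

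\bibitem[Gi]{Gi} M. Kh. Gizatullin, Rational $G$-surfaces, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980), 110--144.

\bibitem[He97]{He97} P. A. Hendriks, An algorithm for computing a standard form for second-order linear $q$-difference equations, \emph{J. Pure Appl. Algebra} 117 (1997), 331--352.

\bibitem[He98]{He98} P. A. Hendriks, An algorithm determining the difference Galois group of second order linear difference equations, \emph{J. Symbolic Comput.} 26 (1998), 445--462.

\bibitem[Hr]{Hr} E. Hrushovski, Computing the Galois group of a linear differential equation, \emph{Banach Center Publ.} 58 (2002), 97--138.

\bibitem[Ma]{Ma} D. W. Masser, Linear relations on algebraic groups, in \emph{New advances in transcendence theory}, Cambridge Univ. Press, 1988, 248--262.

\bibitem[Pe]{Pe} M. Petkov\v sek, Hypergeometric solutions of linear recurrences with polynomial coefficients, \emph{J. Symbolic Comput.} 14 (1992), 243--264.

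\bibitem[Pr]{Pr} C. Praagman, The formal classification of linear difference operators, \emph{Indag. Math.} 45 (1983), 249--261.

\bibitem[PS]{PS} M. van der Put, M. F. Singer, \emph{Galois theory of difference equations}, Lecture Notes in Math. 1666, Springer, 1997.

\bibitem[PTL]{PTL} B. Poonen, D. Testa, R. van Luijk, Computing N\'eron--Severi groups and cycle class groups, \emph{Compos. Math.} 151 (2015), 713--734.

\bibitem[Ro]{Ro} J. Roques, On the algebraic relations between Mahler functions, \emph{Trans. Amer. Math. Soc.} 370 (2018), 321--355.

\bibitem[Se]{Se} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem[Sk]{Sk} H. Skoda, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ et applications arithm\'etiques, in Lecture Notes in Math. 578, Springer, 1977.

\bibitem[Wa]{Wa} M. Waldschmidt, Propri\'et\'es arithm\'etiques de fonctions de plusieurs variables (II), in Lecture Notes in Math. 578, Springer, 1977.

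\bibitem[Xi]{Xi} J. Xie, Periodic points of birational transformations on projective surfaces, \emph{Duke Math. J.} 164 (2015), 903--932.

\end{thebibliography}

\end{document}
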